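\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Effective equidistribution by induction]{A short proof of effective equidistribution for translates of submanifolds in $SL_2(\R)^d/\Gamma_0^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Gamma_0$ be a lattice in $SL_2(\R)$. Ubis proved that the expanding translates of a totally curved submanifold of small codimension in a maximal horospherical subgroup of $SL_2(\R)^d$ equidistribute in $SL_2(\R)^d/\Gamma_0^d$ with a power saving. We give a short proof by induction on $d$. It uses no Fourier analysis, and its only dynamical input is mixing on $SL_2(\R)/\Gamma_0$. It works in every codimension below $d/2$, and more generally for real-analytic submanifolds on which no two coordinates are functionally dependent.
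\end{abstract}

\maketitle

\section{Introduction and results}

Consider a lattice $\Gamma$ in a semisimple Lie group $G$, a diagonalizable element $a$ whose action on $G/\Gamma$ is mixing, and the horospherical subgroup $U^+$ expanded by $a$. Under the powers of $a$, any absolutely continuous probability measure on a $U^+$-orbit converges to the Haar probability measure $\mu_G$ of $G/\Gamma$. Shah \cite{shah_icm} asked when the same happens for a measure carried by a submanifold of $U^+$, and he treated analytic curves for the groups $SO(k,1)$ in \cite{shah_curves}. Curves for products of such groups were studied by Yang \cite{yang} and Shin \cite{shin}. These works rest on Ratner's theorem and give no rate. For arithmetic quotients of products of $SL_2$ there are now rates for translates of one-parameter subgroups, obtained by much deeper methods; see \cite{lmw} and the announcement \cite{lmy}.

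Our subject is the effective theorem of Ubis \cite{ubis}. There $G=SL_2(\R)^d$ and $\Gamma=\Gamma_0^d$, with $\Gamma_0$ an arbitrary lattice in $SL_2(\R)$. Writing $X=SL_2(\R)/\Gamma_0$ and $\mu$ for its Haar probability measure, we have $G/\Gamma=X^d$ and $\mu_G=\mu^d$. For $0<y<1$ put
\[
 a(y)=\begin{pmatrix}\sqrt y&0\\0&1/\sqrt y\end{pmatrix},\qquad
 u(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},
\]
and let $a_y=(a(y),\ldots,a(y))$ and $u_v=(u(v_1),\ldots,u(v_d))$ for $v\in\R^d$. Then $a_yu_v=u_{v/y}a_y$, and $v\mapsto u_v$ identifies $\R^d$ with $U^+$. We fix a number $0<r\le 1/2$ which bounds from below the non-zero eigenvalues of the Laplacian on the hyperbolic surface defined by $\Gamma_0$. The next two definitions are those of \cite{ubis}.

\begin{definition}[Totally curved submanifold]
A submanifold $S\subset\R^d$ of codimension $n\le d/2$ is \emph{totally curved} if, for a dense set of $p\in S$, the second fundamental form $\II_p$ maps $V\times T_pS$ onto $(T_pS)^\perp$ for each $n$-dimensional subspace $V\subset T_pS$.
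\end{definition}

\begin{definition}[Sobolev norms]
Fix a basis of right-invariant vector fields on $G$. For $f\in C^\infty(G/\Gamma)$, the norm $\|f\|_{S^j}$ is the sum of $\sup|\mathfrak Df|$ over the monomials $\mathfrak D$ of degree at most $j$ in that basis.
\end{definition}

\begin{theorem}[Main result]\label{main}
Let $S\subset\R^d$ be a real-analytic totally curved submanifold of codimension $n<d/2$, and let $K\subset S$ be compact. There is $\theta>0$, depending only on $S$ and $K$, such that the following holds with $c=\theta(r/20)^d$. If $\lambda_S$ is a probability measure supported in $K$, with smooth density with respect to the volume of $S$, and $x_0\in G/\Gamma$, then
\begin{equation}\label{main_bound}
 \Big|\int_S f(a_yu_vx_0)\,d\lambda_S(v)-\int_{G/\Gamma}f\,d\mu_G\Big|\ll_{K,\lambda_S,x_0}y^c\|f\|_{S^1}
\end{equation}
for all $0<y<1$ and $f\in C^\infty(G/\Gamma)$.
\end{theorem}

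\begin{remark}
This contains \cite[Theorem 1.3]{ubis}, which assumes $n<r^4d/700^2$ and has the larger norm $\|f\|_{S^d}$. The exponent there is said to depend only on $d$ and $S$. For $n\ge1$ that assumption forces $r>d^{-1/4}$, so our $c$ can be replaced by $\theta(20d^{1/4})^{-d}$. (When $n=0$ we are in the classical horospherical case, where the rate is governed by the spectral gap.) For compact $S$, as in the abstract of \cite{ubis}, one takes $K=S$. For non-compact $S$ the exponent has to be allowed to depend on the support of $\lambda_S$, in \cite{ubis} as well as here; see Remark \ref{support}.
\end{remark}

Curvature will be used only to check the following first-order condition.

\begin{definition}[Pairwise independent coordinates]
For $d\ge2$ and $i\ne j$, let $\pi_{ij}:\R^d\to\R^2$ be the projection onto the coordinates $i$ and $j$. A submanifold $S\subset\R^d$ has \emph{pairwise independent coordinates} if each $\pi_{ij}|_S$ has rank $2$ on a dense subset of $S$.
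\end{definition}

\begin{theorem}[Main result without curvature]\label{general}
The conclusion of Theorem \ref{main} holds for every real-analytic submanifold with pairwise independent coordinates.
\end{theorem}

For instance, this applies to the plane $\{(s+t,s+2t,\ldots,s+dt):s,t\in\R\}$, however large $d$ is. It does not apply to curves.

The idea is as follows. The translate of a small piece of $S$ is almost invariant under $u_v$ for $v$ tangent to that piece. We can choose $v$ with $v_1=0$ and $v_2=1$, and average the test function along this direction. By induction on $d$ we may suppose that the test function has mean zero in the second variable, and then the average is small in $L^2(\mu_G)$ by mixing. The average also remains slowly varying in the first variable, so that variable can be integrated out. What is left is a function of $d-1$ variables, to which the induction applies again.

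The ingredients have a history. Invariance in the tangent direction is the starting point of Shah's work \cite{shah_curves}. The inductive step is a quantitative form of the fact that an ergodic flow is disjoint from the identity. Averaging along a subgroup to gain from mixing goes back at least to Venkatesh \cite{venkatesh}. The closest precedent is the induction on couplings by which Bj\"orklund, Einsiedler and Gorodnik \cite{beg} prove quantitative multiple mixing (see also \cite{bg}), and Proposition \ref{criterion} is a variant of it. The observation made here is that the tangent spaces of $S$ provide all the flows that such an induction needs.

This replaces the bounds for twisted horocycle integrals, the reduction to factorizable functions, the division into singular and mixing cases, the frequency decomposition, the stationary phase and the Real Nullstellensatz in \cite{ubis}. On the other hand, our exponent decays exponentially with $d$. No result of \cite{ubis} is used. Apart from textbook facts we quote only the classical estimate \eqref{mixing}, which \cite{ubis} also takes as given.

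We give $X$ the distance induced by a right-invariant Riemannian metric on $SL_2(\R)$, and $X^k$ the sum of the distances on its factors. Test functions are real, bounded and Lipschitz, with norm $\|f\|=\sup|f|+\operatorname{Lip}f$. Thus $\|f\|\ll\|f\|_{S^1}$ for smooth $f$. By right invariance, and since $\operatorname{Ad}u_v$ is quadratic in $v$,
\begin{equation}\label{lipschitz}
 \dist(u_vx,x)\ll|v|,\qquad \|f\circ u_v\|\ll(1+|v|)^2\|f\|.
\end{equation}
For a probability measure $\nu$ on $X^k$ we write $\nu(f)=\int f\,d\nu$ and
\[
 D(\nu)=\sup_{\|f\|\le1}|\nu(f)-\mu^k(f)|\le2.
\]
All implicit constants may depend on $d$, $\Gamma_0$ and $r$.

\section{Mixing and estimates on one factor}

The decay of matrix coefficients for $SL_2(\R)$ (see \cite[(9.6)]{venkatesh}) gives, for $g\in SL_2(\R)$ with matrix norm $\|g\|$ and functions $f,h$ on $X$ with $\mu(f)=0$,
\begin{equation}\label{mixing}
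 \int_Xf(gx)h(x)\,d\mu(x)\ll\|g\|^{-r}\|f\|\,\|h\|.
\end{equation}
The estimate is usually stated for smooth functions and first-order Sobolev norms. It extends to Lipschitz functions by convolution with an approximate identity on $SL_2(\R)$.

The base of our induction is the following well-known consequence. The proof is Margulis's thickening argument, as in \cite{km} and \cite[\S2]{ubis}.

\begin{lemma}[Translates of horocycle arcs]\label{horocycle}
Let $z\in X$, $R\ge1$ and $\mu(f)=0$. For every interval $I\subset[-R,R]$,
\[
 \int_If(a(y)u(t)z)\,dt\ll_{z,R}y^{r/8}\|f\|.
\]
\end{lemma}

\begin{proof}
Assume $\|f\|\le1$, and let the constants depend on $z$ and $R$. Put $\rho=y^{r/8}$, and take a smooth $\beta\ge0$ supported in $[-\rho,\rho]$ with $\int\beta=1$ and $\beta'\ll\rho^{-2}$. The function
\[
 \chi(p,q,t)=\beta(p)\beta(q)\,(\beta*1_I)(t)
\]
is supported in the box $[-R-1,R+1]^3$, and $\|\chi\|\ll\rho^{-3}$.

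Let $b(p,q)=\left(\begin{smallmatrix}e^p&q\\0&e^{-p}\end{smallmatrix}\right)$. The map $(p,q,t)\mapsto b(p,q)u(t)z$ is a local diffeomorphism from $\R^3$ to $X$. Using a fixed finite partition of unity on the box, we see that it sends $\chi\,dp\,dq\,dt$ to a measure $h\,d\mu$ with $\|h\|\ll\rho^{-3}$. Now $a(y)b(p,q)=b(p,yq)a(y)$, and $b(p,yq)$ is within $O(\rho)$ of the identity on the support of $\chi$. Also $\|\beta*1_I-1_I\|_{L^1}\ll\rho$. Hence, by \eqref{mixing},
\[
 \int_If(a(y)u(t)z)\,dt=\int_Xf(a(y)x)h(x)\,d\mu(x)+O(\rho)\ll y^{r/2}\rho^{-3}+\rho\ll\rho.\qedhere
\]
\end{proof}

The next lemma will let us integrate out a variable in which a function varies slowly.

\begin{lemma}[Pointwise bound from the mean]\label{pointwise}
For each $0<\rho<1$ there is a function $\omega\ge0$ on $X$, with $\|\omega\|\le2$ and $\mu(\omega)\ll\rho$, such that
\[
 |\phi(x)|\ll\rho^{-3}\mu(|\phi|)+\omega(x)\|\phi\|
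\]
for every function $\phi$ on $X$ and every $x\in X$.
\end{lemma}

\begin{proof}
The space $X$ is the union of a compact set and finitely many cusps \cite[Chapter 2]{iwaniec}. Let $X_\rho$ be what remains after cutting the cusps at height $1/\rho$. The part removed has measure $\ll\int_{1/\rho}^\infty s^{-2}ds=\rho$. At a point $z\in X_\rho$ the injectivity radius is $\gg\rho$, so the ball of radius $\rho$ about $z$ has measure $\gg\rho^3$. Comparing $\phi(x)$ with the values of $\phi$ on that ball gives
\[
 |\phi(x)|\ll\rho^{-3}\mu(|\phi|)+(\rho+\dist(x,z))\|\phi\|.
\]
Since also $|\phi(x)|\le\|\phi\|$, we can take $\omega(x)=\min(1,\rho+\dist(x,X_\rho))$.
\end{proof}

\section{From $X^{d-1}$ to $X^d$}

This section contains the main step, in which the submanifold plays no role. From now on $\kappa=r/20$.

\begin{proposition}[Almost invariance implies equidistribution]\label{criterion}
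Let $M\ge1$ and $0<\delta<1$. Let $\nu$ be a probability measure on $X^d$ such that:
\begin{itemize}
\item[(a)] its marginals $\nu_1,\ldots,\nu_d$ on the factors satisfy $D(\nu_j)\le M\delta$;
\item[(b)] for all $i\ne j$ there is $v\in\R^d$ with $v_i=0$, $v_j=1$, $|v|\le M$ and
\[
 |\nu(f\circ u_{sv})-\nu(f)|\le sM\delta\|f\|\qquad\text{for all $s>0$ and all $f$.}
\]
\end{itemize}
Then $D(\nu)\ll M\delta^{\kappa^{d-1}}$.
\end{proposition}

\begin{proof}
For $d=1$ this is (a). Let $d\ge2$ and put
\[
 \epsilon=M\delta^{\kappa^{d-2}},\qquad\rho=M\delta^{\kappa^{d-1}},\qquad L=\rho^{-8/r}.
\]
We must show that $D(\nu)\ll\rho$, so we may assume $\rho<1$. Since $M^2\epsilon\le\rho^{20/r}$, we have
\begin{equation}\label{parameters}
 M\delta\le\epsilon\le L\epsilon\le L^2M^2\epsilon\le\rho^4.
\end{equation}
Conditions (a) and (b) are preserved when a coordinate is forgotten. So, by induction,
\begin{equation}\label{induction}
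 \nu(h)=\mu^d(h)+O(\epsilon\|h\|)
\end{equation}
for every function $h$ on $X^d$ which is independent of one of the variables.

Let $\|f\|\le1$, and write $f=f_0+g$, where $f_0$ is the mean of $f$ in the variable $x_2$. Then \eqref{induction} applies to $f_0$, while $g$ has mean zero in $x_2$ and $\|g\|\le2$. Take $v$ as in (b) with $v_1=0$ and $v_2=1$, and set
\[
 F(x)=\frac1L\int_0^Lg(u_{sv}x)\,ds.
\]
By \eqref{induction}, (b) and \eqref{parameters},
\[
 \nu(f)-\mu^d(f)=\nu(g)+O(\epsilon)=\nu(F)+O(\rho).
\]
It remains to prove that $\nu(F)\ll\rho$.

First we use $v_2=1$. Applying \eqref{mixing} in the variable $x_2$ with the others fixed, and then integrating over the others, we get $\mu^d((g\circ u_{sv})\,g)\ll|s|^{-r}$. Therefore
\begin{equation}\label{variance}
 \mu^d(F^2)\ll\frac1{L^2}\int_0^L\!\!\int_0^L|s-s'|^{-r}\,ds\,ds'\ll L^{-r}=\rho^8.
\end{equation}

Next we use $v_1=0$. The flow does not move $x_1$, so $F$ has norm at most $2$ as a function of $x_1$ alone. Lemma \ref{pointwise} gives
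\[
 |F(x)|\ll\rho^{-3}H(x)+\omega(x_1),\qquad H(x)=\int_X|F(z,x_2,\ldots,x_d)|\,d\mu(z).
\]
Both $H$ and $\omega(x_1)$ are covered by \eqref{induction}. We have $\|H\|\le\|F\|\ll L^2M^2$ by \eqref{lipschitz}, and $\mu^d(H)=\mu^d(|F|)\ll\rho^4$ by \eqref{variance}. Hence, by \eqref{parameters},
\[
 \nu(|F|)\ll\rho^{-3}(\rho^4+L^2M^2\epsilon)+\rho+\epsilon\ll\rho.\qedhere
\]
\end{proof}

\section{Geometry of the submanifold}

The following is a weak form of the bound for the primitive dimension in \cite[\S4]{ubis}. It has a direct proof.

\begin{lemma}[Totally curved implies pairwise independent]\label{curved}
Let $d\ge2$. A totally curved submanifold $S\subset\R^d$ of codimension $n<d/2$ has pairwise independent coordinates.
\end{lemma}

\begin{proof}
Suppose that $\pi=\pi_{ij}$ has rank at most $1$ on a non-empty open subset of $S$. On a smaller one the rank is constant. By the constant rank theorem, on a still smaller one we have $g\circ\pi=0$, where $g$ is a smooth function of two variables with non-vanishing gradient.

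Let $p$ be any point of this last set. Then $N=\nabla(g\circ\pi)(p)$ is a non-zero normal vector. If $A,B$ are tangent fields, differentiating the identity $\nabla(g\circ\pi)\cdot B=0$ along $A$ gives
\[
 N\cdot\II_p(A,B)=-(\operatorname{Hess}g)_{\pi(p)}(\pi A,\pi B).
\]
The kernel of $\pi$ in $T_pS$ has dimension at least $d-n-1\ge n$. For an $n$-dimensional subspace $V$ of this kernel, $\II_p(V\times T_pS)$ is orthogonal to $N$. As this happens on an open set, $S$ is not totally curved.
\end{proof}

The points where some $\pi_{ij}$ is close to losing rank will be handled by a classical property of analytic functions.

\begin{lemma}[Negative powers of analytic functions]\label{integrable}
Let $J$ be real-analytic and not identically zero on $(-1,2)^m$. Then $|J|^{-\theta}$ is integrable on $[0,1]^m$ for all small $\theta>0$.
\end{lemma}

\begin{proof}
By compactness it is enough to work near a zero of $J$. After an affine change of variables, the Weierstrass preparation theorem writes $J$ there as a non-vanishing function times a monic polynomial in $t_1$ of some degree $k\ge1$, with coefficients depending on $t_2,\ldots,t_m$. If $\zeta_1,\ldots,\zeta_k$ are its complex roots, then $|J|^{-1/(2k)}\ll\sum_l|t_1-\zeta_l|^{-1/2}$. The integral of this sum over a bounded interval of $t_1$ is bounded independently of the roots.
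\end{proof}

\section{Small pieces of the submanifold}

Let $S$ be real-analytic of dimension $m$, with pairwise independent coordinates, and let $\varphi:(-1,2)^m\to S$ be a real-analytic parametrization of an open subset of $S$. The Gram determinants
\[
 J_{ij}=|\nabla\varphi_i|^2|\nabla\varphi_j|^2-(\nabla\varphi_i\cdot\nabla\varphi_j)^2\qquad(i\ne j)
\]
are analytic, non-negative and not identically zero. So the same is true of $J=\prod_{i<j}J_{ij}$. In this section the constants may depend on $\varphi$ and on $x_0=(z_1,\ldots,z_d)$. On $[0,1]^m$ we have $J\ll J_{ij}\ll1$.

We shall work at the scale $\delta=1/\lceil y^{-r/16}\rceil$, which satisfies
\begin{equation}\label{scale}
 y\le y^{r/8}\le4\delta^2,\qquad\delta\le y^\kappa.
\end{equation}
Put $\xi(t)=a_yu_{\varphi(t)}x_0$. Divide $[0,1]^m$ into cubes $Q$ of side $\delta$, and let $\nu_Q$ be the image under $\xi$ of the normalized Lebesgue measure on $Q$.

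\begin{proposition}[Equidistribution of a small piece]\label{piece}
If $p\in Q$ and $J(p)\ne0$, then $D(\nu_Q)\ll\delta^{\kappa^{d-1}}/J(p)$.
\end{proposition}

\begin{proof}
We check the hypotheses of Proposition \ref{criterion} with $M=C/J(p)$, for a large constant $C$. Given $i\ne j$, define $w\in\R^m$ and $v\in\R^d$ by
\[
 w=\frac{|\nabla\varphi_i|^2\nabla\varphi_j-(\nabla\varphi_i\cdot\nabla\varphi_j)\nabla\varphi_i}{J_{ij}}\,(p),\qquad v=\partial_w\varphi(p).
\]
Then $v_i=0$, $v_j=1$ and $|v|\ll|w|\ll1/J(p)$. Moreover
\begin{equation}\label{tangent}
 \partial_w\varphi(t)=v+O(\delta|w|)\qquad(t\in Q).
\end{equation}

For (a), let $f$ be a function on $X$ with $\mu(f)=0$ and $\|f\|\le1$, and put $P(\tau)=\int_0^\tau f(a(y)u(\sigma)z_j)\,d\sigma$. By Lemma \ref{horocycle} and \eqref{scale}, $P\circ\varphi_j\ll\delta^2$ on $Q$. By the fundamental theorem of calculus, each partial derivative of $P\circ\varphi_j$ therefore has mean $O(\delta)$ on $Q$. By \eqref{tangent},
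\[
 \partial_w(P\circ\varphi_j)(t)=f(\xi_j(t))\,\partial_w\varphi_j(t)=f(\xi_j(t))+O(\delta|w|).
\]
So the mean of $f\circ\xi_j$ on $Q$ is $O(\delta|w|)$, which gives (a).

For (b), let $f$ be a function on $X^d$ with $\|f\|\le1$, let $s>0$, and put $Q'=\{t\in Q:t+ysw\in Q\}$. For $t\in Q'$, integrating \eqref{tangent} along a segment gives
\[
 \varphi(t+ysw)=\varphi(t)+y\big(sv+O(s\delta|w|)\big).
\]
Conjugation by $a_y$ cancels the factor $y$, so by \eqref{lipschitz}
\[
 f(\xi(t+ysw))=f(u_{sv}\xi(t))+O(s\delta|w|).
\]
Now integrate over $Q'$. The sets $Q'$ and $Q'+ysw$ lie in $Q$, and each omits a proportion $O(ys|w|/\delta)$ of it, which is $O(s\delta|w|)$ by \eqref{scale}. Thus $\nu_Q(f)=\nu_Q(f\circ u_{sv})+O(s\delta|w|)$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume $\mu^d(f)=0$ and $\|f\|\le1$. Cover $K$ by finitely many sets $\varphi((0,1)^m)$, with $\varphi$ as above. Choose $0<\theta\le1$ so that the conclusion of Lemma \ref{integrable} holds for each of the corresponding functions $J$. This $\theta$ depends only on $S$ and $K$. A partition of unity writes the first integral in \eqref{main_bound} as a finite sum of integrals $\int_{[0,1]^m}f(\xi(t))\psi(t)\,dt$, with $\psi$ smooth.

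By Proposition \ref{piece} and the bound $D(\nu_Q)\le2$, we have $D(\nu_Q)\ll(\delta^{\kappa^{d-1}}/J(p))^\theta$ for almost every $p\in Q$. Since $\psi$ is constant up to $O_\psi(\delta)$ on each cube,
\begin{align*}
 \int_{[0,1]^m}f(\xi(t))\psi(t)\,dt&\ll_\psi\delta+\sum_Q\delta^mD(\nu_Q)\\
 &\ll\delta+\delta^{\theta\kappa^{d-1}}\int_{[0,1]^m}J(p)^{-\theta}\,dp\ll_\theta y^{\theta\kappa^d}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $d\ge2$, combine Lemma \ref{curved} with Theorem \ref{general}. For $d=1$ the set $S$ is open in $\R$, and the result follows from Lemma \ref{horocycle} by integration by parts.
\end{proof}

\begin{remark}[The exponent depends on the support]\label{support}
For non-compact $S$ there need not be one exponent valid for all $\lambda_S$, even with $\|f\|_{S^d}$ in \eqref{main_bound}. Let $d\ge3$, and let $q\not\equiv0$ be a real entire function with a zero of order $k$ at each positive integer $k$. The graph $S$ of $q(t_1)+\dots+q(t_{d-1})$ is a totally curved hypersurface, because the Hessian determinant $\prod_jq''(t_j)$ is non-zero on a dense set. If $k\ge d$ and $\lambda_S$ has positive density at $(k,\ldots,k,0)$, then $\lambda_S\{|v_d|\le\tau\}\gg\tau^{d/k}$ for $0<\tau<1$.

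Put $\rho=y^{d/k}\ge y$. Smoothing the indicator of a ball gives a function $f\ge0$ of the last variable which equals $1$ within distance $\rho$ of $a(y)z_d$, and which has $\mu_G(f)\ll\rho^3$ and $\|f\|_{S^d}\ll\rho^{-d}$. We have $f(a_yu_vx_0)=1$ whenever $|v_d|$ is less than a small multiple of $y^2$. So for small $y$ the left side of \eqref{main_bound} is $\gg\rho^2$. This forces $c\le d(d+2)/k$, and $k$ is arbitrary.
\end{remark}

\end{document}
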